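\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ai}{\operatorname{Ai}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\mC}{\mathsf{C}}
\newcommand{\mG}{\mathsf{G}}
\newcommand{\mW}{\mathsf{W}}
\newcommand{\mZ}{\mathsf{Z}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\head}[1]{\bigskip\begin{center}\textsc{#1}\end{center}\nopagebreak}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{center}{\large\bf The Covariance of the Airy$_2$ Process to All Orders}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
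We find the complete large-$t$ expansion of the two-point distribution of the Airy$_2$ process. Every coefficient is bilinear in the derivatives of the Tracy-Widom GUE distribution $F_2$, and every coefficient of the covariance is a polynomial of degree at most two in the moments of $F_2$. This proves a conjecture of Shinault and Tracy. The covariance series diverges for every $t$, at a rate that we determine, but its Borel sum equals the covariance for every $t>0$. Along the way we prove Bornemann's conjecture on the minors of the matrix of Airy resolvent inner products.
\end{abstract}

\head{\S1. Introduction}

Let $\cA_2$ be the \textit{Airy$_2$ process} of Pr\"ahofer and Spohn \cite{PS}, the stationary process that governs curved interfaces in the KPZ class and the largest eigenvalue in Dyson's Brownian motion. Each $\cA_2(t)$ has the Tracy-Widom GUE distribution $F_2$ \cite{TW}, and for $t>0$
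\[
P(t;s_1,s_2):=\bP\big(\cA_2(0)\le s_1,\ \cA_2(t)\le s_2\big)=\det(I-\chi K_2\chi).
\]
Here $\chi$ restricts to $L^2(s_1,\infty)\oplus L^2(s_2,\infty)$, and $K_2$ is the extended Airy kernel. Its diagonal entries are the Airy kernel $K_{\ai}(x,y)=\int_0^\infty\ai(x+a)\ai(y+a)\,da$, and its $(2,1)$ and $(1,2)$ entries are
\[
\int_0^\infty e^{-ta}\ai(x+a)\ai(y+a)\,da,\qquad -\int_0^\infty e^{-tb}\ai(x-b)\ai(y-b)\,db .
\]
We study the expansions, as $t\to\infty$,
\[
P(t;s_1,s_2)\sim\sum_{n\ge0}\frac{c_n(s_1,s_2)}{t^n},\qquad
\cov_2(t):=\cov\big(\cA_2(0),\cA_2(t)\big)\sim\sum_{n\ge1}\frac{C_n}{t^n}.
\]
Write $f_2=F_2'$ and $\mu_n=\int s^nf_2(s)\,ds$. Let $K_s$ be the operator $K_{\ai}$ on $L^2(s,\infty)$, and put
\[
u_{j,k}(s)=\big(\ai^{(j)},(I-K_s)^{-1}\ai^{(k)}\big)_{L^2(s,\infty)}.
\]
The following is known.
\begin{enumerate}
\item The leading term $\cov_2(t)\sim t^{-2}$ is from \cite{PS}. Adler and van Moerbeke \cite{AvM} and Widom \cite{Wi} expressed the terms through $t^{-4}$ by the Hastings-McLeod solution $q$ of Painlev\'e II.
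\item Shinault and Tracy \cite{ST} checked, case by case for $j+k\le8$, that $F_2u_{j,k}$ is a linear combination of derivatives of $F_2$ with polynomial coefficients. From this they wrote $c_n$ in terms of $f_2$, and $C_n$ in terms of moments, for $n\le10$. They conjectured that every $C_{2n}$ is a polynomial in $\mu_1,\dots,\mu_{n-1}$ and that every $u_{j,k}$ is a polynomial in $s,q,q'$.
\item Bornemann \cite{Bo1,Bo2} met the minors of $(u_{j,k})$ in finite-size corrections at the soft edge. He gave an algorithm that looks for such a linear form for a given minor, and on the evidence of extensive computations conjectured that one always exists. Existence and uniqueness are stated as an open problem in \cite[\S2]{Bo3}.
\end{enumerate}

We prove all of these conjectures. Let $p_1,p_2,\dots$ be indeterminates and set $p_0=0$. In \S3 we construct a linear map $X\mapsto\br{X}_s$, from polynomials in the $p_j$ to functions of $s$, which obeys and is determined by the rules
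\begin{gather}
\br{1}_s=F_2(s),\qquad \br{p_1X}_s=\frac{d}{ds}\br{X}_s,\label{rule1}\\
\br{p_{k+3}X}_s=s\br{p_{k+1}X}_s+\sum_{\substack{i+j=k\\ i,j\ge0}}\br{p_ip_jX}_s+\sum_{j\ge1}j\Big\langle p_{j+k}\frac{\partial X}{\partial p_j}\Big\rangle_s\qquad(k\ge-1).\label{rule2}
\end{gather}
If $X'$ is a polynomial in a second set of indeterminates $p_j'$, put $\br{XX'}_{s_1,s_2}=\br{X}_{s_1}\br{X'}_{s_2}$.

\begin{theorem}\label{T1}
Define the $c_n$ by the identity of formal power series
\begin{equation}\label{gen}
\sum_{n\ge0}\frac{c_n(s_1,s_2)}{t^n}=\bigg\langle\exp\sum_{j,k\ge1}\frac{(j+k-1)!}{j!\,k!}\,\frac{p_jp_k'}{t^{j+k}}\bigg\rangle_{s_1,s_2}.
\end{equation}
\begin{enumerate}
\item[(a)] The odd coefficients vanish. For $n\ge1$, $c_{2n}$ is a combination, with nonnegative rational coefficients, of the functions $s_1^as_2^bf_2^{(i)}(s_1)f_2^{(j)}(s_2)$ with $2a+2b+i+j\le2n-2$.
\item[(b)] For each $\kappa>4$ there is a constant $A$ such that, for all $N\ge1$, $t>0$ and $s_1,s_2\in\bR$,
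\[
\Big|P(t;s_1,s_2)-\sum_{n<N}\frac{c_n(s_1,s_2)}{t^n}\Big|\le A\,\frac{(\kappa^NN!)^{1/3}}{t^N}\,e^{-|s_1|-|s_2|}.
\]
\end{enumerate}
\end{theorem}

Passing to the covariance requires a remainder that is integrable over $\bR^2$, and part (b) supplies one.

\begin{theorem}\label{T2}
Put $C_n=\iint c_n\,ds_1ds_2$ for $n\ge1$.
\begin{enumerate}
\item[(a)] The odd coefficients vanish, and there are rational numbers $\gamma^{(n)}_{a,b}$, computable from \eqref{rule1}--\eqref{gen}, such that
\[
C_{2n}=\frac1{2n}\sum_{a+b=n-1}\binom{2n}{2a+1}\mu_a\mu_b+\sum_{a+b\in\{n-4,\,n-7,\dots\}}\gamma^{(n)}_{a,b}\,\mu_a\mu_b .
\]
\item[(b)] The function $\rho(E)=\sum_{n\ge1}C_nE^{n-1}/(n-1)!$ is entire and is nonnegative for $E\ge0$, and
\[
\cov_2(t)=\int_0^\infty e^{-tE}\rho(E)\,dE\qquad\text{for every }t>0.
\]
\item[(c)] For each $\kappa>4$ there is a constant $A$ such that, for all $N\ge1$ and $t>0$,
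\[
\Big|\cov_2(t)-\sum_{1\le n<N}\frac{C_n}{t^n}\Big|\le A\,\frac{(\kappa^NN!)^{1/3}}{t^N}.
\]
\item[(d)] $\displaystyle\limsup_{n\to\infty}\big(|C_n|^3/n!\big)^{1/n}=4$.
\end{enumerate}
\end{theorem}

Thus the moments of $F_2$ give the covariance exactly at all times. By (d) the series $\sum C_nt^{-n}$ diverges for every $t$, and neither remainder estimate holds for any $\kappa<4$. Stopping at $N=\lceil t^3/4\rceil$ leaves an error of at most $e^{-t^3/12+o(t^3)}$.

Bornemann's problem includes a thinning parameter $0<\xi\le1$. Put $F(s)=\det(I-\xi K_s)$, and let $u_{j,k}=\xi(\ai^{(j)},(I-\xi K_s)^{-1}\ai^{(k)})$. Let $q$ be the solution of $q''=sq+2q^3$ with $q\sim\sqrt\xi\ai$ at $+\infty$. We take $\xi=1$ except in the next theorem and in \S3.

\begin{theorem}\label{T3}
Let $j_1>\dots>j_r\ge0$ and $k_1>\dots>k_r\ge0$, and put $m=\sum_l(j_l+k_l+1)$. There are unique polynomials $P_1,\dots,P_m$ such that
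\[
F(s)\det\big[u_{j_l,k_{l'}}(s)\big]_{l,l'=1}^r=\sum_{i=1}^mP_i(s)F^{(i)}(s).
\]
They have rational coefficients independent of $\xi$, $\deg P_i\le(m-i)/2$, and $P_m>0$. Moreover every $u_{j,k}$ lies in $\bQ[s,q,q']$.
\end{theorem}

Theorem \ref{T3} also applies to the soft-edge expansions of \cite{Bo2,LMZ}, whose coefficients are $F_2$ times linear combinations of these minors.

In \S2 we write $P$ as the Laplace transform of an entire function. The starting point is the factorization used in \cite{Wi,ST}, and the outcome is an expansion over particles and holes, as the fermionic description in \cite{PS} suggests. In \S3 we write $F$ as a gas of positive and negative charges, identify the minors as averages of Schur functions, and obtain \eqref{rule2} as the loop equation of the gas. Loop equations are a standard tool for matrix integrals, and Virasoro constraints were applied to the Airy determinant in \cite{ASvM}. Series of contour integrals of Cauchy determinants for the Airy$_2$ process appear in \cite{LO}. Theorem \ref{T1} is proved in \S4 and Theorem \ref{T2} in \S5 and \S6. The appendix computes $C_{12}$.

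\head{\S2. The Determinant of $I-\chi K_2\chi$}

The letter $A$ denotes constants that may change from line to line. For $a\in\bC$ let $\ai_a(x)=\ai(x+a)$, and extend the inner product of $L^2(s,\infty)$ bilinearly. For $\va,\vb\in\bC^r$ define
\[
U_s(a,b)=\big(\ai_a,(I-K_s)^{-1}\ai_b\big),\qquad
\Phi_s(\va;\vb)=F_2(s)\det\big[U_s(a_i,b_j)\big]_{i,j=1}^r .
\]
These functions are entire, real for real arguments, and $\Phi_s(\va;\vb)=\Phi_s(\vb;\va)$. The Taylor coefficients of $U_s$ are $u_{j,k}(s)/(j!\,k!)$.

Let $\phi(z)=-\frac23\re z^{3/2}$ for $|\arg z|\le\pi$. This function is continuous on $\bC$, satisfies $|\phi(z)|\le\frac23|z|^{3/2}$, and is nonpositive on $\bR$. The classical asymptotics of the Airy function give $|\ai(z)|\le Ae^{\phi(z)}$ on $\bC$. For $x\ge0$ we have
\begin{equation}\label{phi}
\phi(z+x)\le\phi(z)-\tfrac23(x-|z|)_+^{3/2},\qquad \phi(z-x)\le\phi(z)+2|z|\sqrt x .
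\end{equation}
These follow by integrating $\re\sqrt{z+x}\ge(x-|z|)_+^{1/2}$ and $\re\sqrt{z-x}\le|z|/\sqrt x$. For the last inequality write $z=(\sqrt{z-x}+i\sqrt x)(\sqrt{z-x}-i\sqrt x)$. One factor has modulus at least $\sqrt x$, and the other has modulus at least $\re\sqrt{z-x}$.

\begin{lemma}\label{L1}
For each $\eta>0$ there is a constant $A$ such that, for all $r\ge1$, $s\in\bR$ and $\va,\vb\in\bC^r$,
\[
|\Phi_s(\va;\vb)|\le A^r\,r!\,e^{-|s|}\exp\Big(\sum_i\big(\phi(a_i)+\phi(b_i)\big)+\eta\,\ell^{3/2}\Big),\qquad \ell=\sum_i(|a_i|+|b_i|).
\]
\end{lemma}

\begin{proof}
Let $1>\lambda_1\ge\lambda_2\ge\dots\ge0$ be the eigenvalues of $K_s$. The $r$th exterior power of $(I-K_s)^{-1}$ has norm $\prod_{i\le r}(1-\lambda_i)^{-1}$, and $F_2(s)=\prod_i(1-\lambda_i)$. Therefore
\[
|\Phi_s(\va;\vb)|\le\prod_{i>r}(1-\lambda_i)\ \prod_{i\le r}\|\ai_{a_i}\|\,\|\ai_{b_i}\|.
\]
Put $\sigma=\max(-s,0)$. By \eqref{phi} and $\frac23y_+^{3/2}\ge y-\frac13$,
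\[
\|\ai_a\|_{L^2(s,\infty)}\le A(1+\sigma)^{1/2}\exp\big(\phi(a)+|a|+2|a|\sqrt\sigma-s_+\big).
\]
We have $(1+\sigma)^r\le r!\,e^{1+\sigma}$, and Young's inequality gives $\ell+2\ell\sqrt\sigma\le\eta\ell^{3/2}+M(1+\sigma^{3/2})$ with $M=M(\eta)$. So it suffices to prove
\[
\prod_{i>r}(1-\lambda_i)\le A^r\exp\big(-M\sigma^{3/2}-2\sigma\big).
\]
For any $v>0$, comparison factor by factor gives
\[
\prod_{i>r}(1-\lambda_i)\le e^{vr}\det\big(I-(1-e^{-v})K_s\big).
\]
This determinant is at most $1$. Bothner and Buckingham \cite{BB} proved that for fixed $v$ its logarithm is $-\frac{2v}{3\pi}|s|^{3/2}+O(\log|s|)$ as $s\to-\infty$. Choose $v$ with $2v/(3\pi)>M$.
\end{proof}

Let $\Delta_m=\{x\in\bR_+^m:\sum x_i=1\}$, with the measure $dx_1\cdots dx_{m-1}$ of total mass $1/(m-1)!$. Define
\begin{equation}\label{rho}
\rho(E;s_1,s_2)=\sum_{r\ge1}\frac{E^{2r-1}}{r!^2}\int_{(\va,\vb)\in\Delta_{2r}}\Phi_{s_1}(E\va;-E\vb)\,\Phi_{s_2}(E\va;-E\vb).
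\end{equation}

\begin{lemma}\label{L2}
The function $\rho(E;s_1,s_2)$ is entire and odd in $E$. For every $\tau>4/3$ and $t>0$,
\begin{gather}
|\rho(E;s_1,s_2)|\le A_\tau\,e^{\tau|E|^{3/2}}e^{-|s_1|-|s_2|},\label{type}\\
\int_0^\infty|\rho(E;s_1,s_2)|\,dE\le A\,e^{-|s_1|-|s_2|},\label{int}\\
P(t;s_1,s_2)=F_2(s_1)F_2(s_2)+\int_0^\infty e^{-tE}\rho(E;s_1,s_2)\,dE.\label{lap}
\end{gather}
\end{lemma}

\begin{proof}
On $\Delta_{2r}$ we have $\sum(a_i^{3/2}+b_i^{3/2})\le1$. By Lemma \ref{L1}, the $r$th term of \eqref{rho} is at most
\[
\frac{A^{2r}|E|^{2r-1}}{(2r-1)!}\,e^{(4/3+2\eta)|E|^{3/2}}e^{-|s_1|-|s_2|}.
\]
So the sum is entire and \eqref{type} holds. Exchanging $\va$ and $\vb$ shows that it is odd.

Let $X_i,Y_i:L^2(\bR_+)\to L^2(s_i,\infty)$ be the Hilbert-Schmidt operators with kernels $e^{-ta/2}\ai(x+a)$ and $e^{-tb/2}\ai(x-b)$. The off-diagonal entries of $\chi K_2\chi$ are $X_2X_1^*$ and $-Y_1Y_2^*$. Factoring out the diagonal gives
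\[
P(t;s_1,s_2)=F_2(s_1)F_2(s_2)\det(I+M_1M_2^*),\qquad M_i=X_i^*(I-K_{s_i})^{-1}Y_i,
\]
and $M_i$ has kernel $e^{-t(a+b)/2}U_{s_i}(a,-b)$. For real Hilbert-Schmidt kernels, the expansion of the determinant in exterior powers reads
\begin{equation}\label{CB}
\det(I+M_1M_2^*)=1+\sum_{r\ge1}\frac1{r!^2}\int_{\bR_+^{2r}}\det[M_1(a_i,b_j)]\det[M_2(a_i,b_j)]\,d\va\,d\vb ,
\end{equation}
and it converges absolutely by the Cauchy-Schwarz inequality. Hence
\begin{equation}\label{ph}
P(t;s_1,s_2)=F_2(s_1)F_2(s_2)+\sum_{r\ge1}\frac1{r!^2}\int_{\bR_+^{2r}}e^{-t\sum(a_i+b_i)}\,\Phi_{s_1}(\va;-\vb)\,\Phi_{s_2}(\va;-\vb)\,d\va\,d\vb .
\end{equation}
Taking $E=\sum(a_i+b_i)$ as a variable gives \eqref{lap}.

For $E\ge0$ we have $\rho(E;s,s)\ge0$. Since $P(t;s,s)\le F_2(s)$, letting $t\downarrow0$ in \eqref{lap} gives
\[
\int_0^\infty\rho(E;s,s)\,dE\le F_2(s)\big(1-F_2(s)\big)\le Ae^{-2|s|}.
\]
Now \eqref{int} follows from $\rho(E;s_1,s_2)^2\le\rho(E;s_1,s_1)\rho(E;s_2,s_2)$ and one more use of Cauchy-Schwarz.
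\end{proof}

\head{\S3. The Minors of $(u_{j,k})$}

In this section $0<\xi\le1$, and $F$ replaces $F_2$ in \eqref{rule1}. Let $z_1,\dots,z_\nu$ run upward along $\re z=1$ and $w_1,\dots,w_\nu$ upward along $\re w=-1$. Put
\[
V(x)=sx-\frac{x^3}3,\qquad p_j=\sum_{\alpha=1}^\nu(w_\alpha^j-z_\alpha^j),\qquad \mC_{\beta\alpha}=\frac1{w_\alpha-z_\beta}.
\]
For a polynomial $X$ in the $p_j$ define
\begin{equation}\label{gas}
\br{X}_s=\sum_{\nu\ge0}\frac{(-\xi)^\nu}{\nu!^2}\int X\,(\det\mC)^2\prod_{\alpha=1}^\nu e^{V(w_\alpha)-V(z_\alpha)}\frac{dz_\alpha\,dw_\alpha}{(2\pi i)^2},
\end{equation}
where the term $\nu=0$ is the constant term of $X$. The exponentials have Gaussian decay on the contours. Also $|X|\le A\prod e^{|z_\alpha|+|w_\alpha|}$, and $|\det\mC|^2\le\nu^\nu$ by Hadamard's inequality. So the series converges absolutely, locally uniformly in $s$.

Define polynomials $h_{j,k}$ in the $p$'s by
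\begin{equation}\label{hook}
1+(x+y)\sum_{j,k\ge0}h_{j,k}\,x^jy^k=\exp\sum_{m\ge1}\frac{x^m-(-y)^m}{m}\,p_m .
\end{equation}
They are the hook Schur functions, written in terms of power sums \cite[\S I.3, Ex.~14]{Mac}.

\begin{lemma}\label{L3}
We have $\br{1}_s=F(s)$, and for arbitrary indices
\begin{equation}\label{minor}
F(s)\det\big[u_{j_l,k_{l'}}(s)\big]_{l,l'=1}^r=\big\langle\det[h_{j_l,k_{l'}}]_{l,l'=1}^r\big\rangle_s .
\end{equation}
\end{lemma}

\begin{proof}
At almost every configuration $\mG=\mC^{-1}$ exists. We first show that there
\begin{equation}\label{hG}
h_{j,k}=\sum_{\alpha,\beta}w_\alpha^j\,\mG_{\alpha\beta}\,(-z_\beta)^k .
\end{equation}
Border $\mC$ with the row $z_0=1/x$ and the column $w_0=-1/y$, for small $x,y$. Compute the ratio of the new determinant to $\det\mC$ once as a Schur complement and once by Cauchy's determinant formula. After division by $-xy/(x+y)$ the result is
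\[
1+(x+y)\sum_{\alpha,\beta}\frac{\mG_{\alpha\beta}}{(1-xw_\alpha)(1+yz_\beta)}=\prod_\alpha\frac{(1-xz_\alpha)(1+yw_\alpha)}{(1-xw_\alpha)(1+yz_\alpha)}.
\]
The right side equals that of \eqref{hook}, so \eqref{hG} holds.

Now let $L(x,y)=K_{\ai}(x,y)-\sum_{l}\epsilon_l\ai^{(k_l)}(x)\ai^{(j_l)}(y)$. This is a perturbation of finite rank, so on $L^2(s,\infty)$
\begin{equation}\label{pert}
\det(I-\xi L)=F(s)\det\big[\delta_{ll'}+\epsilon_l\,u_{j_l,k_{l'}}\big].
\end{equation}
The contour integral for the Airy function gives
\[
L(x,y)=-\iint e^{z^3/3-xz}\,e^{-w^3/3+yw}B(z,w)\,\frac{dz\,dw}{(2\pi i)^2},\qquad
B(z,w)=\frac1{w-z}+\sum_l\epsilon_l(-z)^{k_l}w^{j_l}.
\]
Insert this in the Fredholm series, using $z_\beta$ in row $\beta$ and $w_\alpha$ in column $\alpha$. The integral over $x_\alpha\in(s,\infty)$ produces $-e^{s(w_\alpha-z_\alpha)}/(w_\alpha-z_\alpha)$. Since $\det[B(z_\beta,w_\alpha)]$ is antisymmetric in the $w$'s, we may replace $\prod(w_\alpha-z_\alpha)^{-1}$ by $\det\mC/\nu!$. Thus $\det(I-\xi L)$ is the series \eqref{gas} with $X$ replaced by
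\[
\frac{\det[B(z_\beta,w_\alpha)]}{\det\mC}=\det\big[\delta_{ll'}+\epsilon_l\,h_{j_l,k_{l'}}\big],
\]
where we used \eqref{hG}. Compare with \eqref{pert} the constant term and the coefficient of $\epsilon_1\cdots\epsilon_r$.
\end{proof}

\begin{lemma}\label{L4}
The map \eqref{gas} satisfies \eqref{rule1} and \eqref{rule2}.
\end{lemma}

\begin{proof}
Differentiating in $s$ gives \eqref{rule1}. For \eqref{rule2}, fix $\nu$ and list the variables as $x_1,\dots,x_{2\nu}$, with charge $e_\alpha=1$ for a $w$ and $e_\alpha=-1$ for a $z$. Then $p_j=\sum e_\alpha x_\alpha^j$, also for $j=0$. By Cauchy's formula the weight in \eqref{gas} is
\[
\Omega=\prod_{\alpha<\beta}(x_\alpha-x_\beta)^{2e_\alpha e_\beta}\prod_\alpha e^{e_\alpha V(x_\alpha)}.
\]
It has no poles on the contours and decays rapidly, so $\sum_\alpha\partial_{x_\alpha}(x_\alpha^{k+1}X\Omega)$ integrates to zero. We compute this sum. The exponentials contribute $(sp_{k+1}-p_{k+3})X\Omega$. The factor $X$ contributes $\Omega\sum_jj\,p_{j+k}\,\partial X/\partial p_j$. The remaining factors contribute $X\Omega$ times
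\[
(k+1)\sum_\alpha x_\alpha^k+\sum_{\alpha\ne\beta}e_\alpha e_\beta\frac{x_\alpha^{k+1}-x_\beta^{k+1}}{x_\alpha-x_\beta}=\sum_{i+j=k}p_ip_j ,
\]
since $e_\alpha^2=1$. The resulting identity has the same form for every $\nu$, and summing over $\nu$ gives \eqref{rule2}.
\end{proof}

Give $p_j$ weight $j$, and give the term $s^aF^{(i)}$ weight $2a+i$.

\begin{lemma}\label{L5}
Let $X$ be a monomial of weight $m\ge1$. The rules express $\br{X}_s$ as a combination of terms $s^aF^{(i)}$ with $i\ge1$ and weight in $\{m,m-3,m-6,\dots\}$. The coefficients are nonnegative integers independent of $\xi$. Moreover:
\begin{enumerate}
\item[(i)] the coefficient of $F^{(m)}$ is $1$ if $X=p_1^m$, and $0$ otherwise;
\item[(ii)] for odd $m$, the coefficient of $s^{(m-1)/2}F'$ is $1$ if $X=p_m$, and $0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $m$, starting from $\br{p_1}_s=F'$.

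Suppose $X=p_1Y$ with $Y\ne1$. Differentiating $s^aF^{(i)}$ gives $s^aF^{(i+1)}$, whose weight is higher by $1$, and $as^{a-1}F^{(i)}$, whose weight is lower by $2$. In particular the terms of weight $m$ in $\br{X}_s$ involve only derivatives of order at least $2$. All the assertions follow.

Otherwise $X=p_{k+3}Y$ for some $k\ge-1$, and we apply \eqref{rule2}. Every monomial on the right is zero or nonconstant. The first has weight $m-2$ and is multiplied by $s$, and the others have weight $m-3$. So $F^{(m)}$ does not occur, and the terms of weight $m$ all come from $s\br{p_{k+1}Y}_s$. Again the assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By Giambelli's formula \cite[\S I.3, Ex.~9]{Mac}, the determinant on the right of \eqref{minor} is the Schur function of the partition of $m$ with Frobenius coordinates $(j_1,\dots,j_r\,|\,k_1,\dots,k_r)$. It is a rational combination of monomials of weight $m$. Its coefficient of $p_1^m$ is the number of standard tableaux of that shape divided by $m!$, which is positive. Lemma \ref{L5} now gives the $P_i$ with the stated properties.

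By \cite{TW}, $F'/F=q'^2-sq^2-q^4$. Give $s,q,q'$ the degrees $0,1,2$. By Painlev\'e II, differentiation preserves $\bQ[s,q,q']$ and raises the degree by at most $1$. By induction, $F^{(i)}/F$ lies in this ring and has degree $4i$, with leading part $(q'^2-q^4)^i$. In particular $u_{j,k}\in\bQ[s,q,q']$.

For uniqueness we use, as in \cite{Bo3}, the fact that for a nonzero solution of $q''=sq+2q^3$ the functions $q,q'$ are algebraically independent over $\bC(s)$ \cite[Theorem 21.1]{GLS}. The $F^{(i)}/F$ have distinct degrees, so they are linearly independent over $\bC[s]$.
\end{proof}

\head{\S4. The Two-Point Distribution}

We prove Theorem \ref{T1}. For now define $c_0=F_2(s_1)F_2(s_2)$, and define the other $c_n$ by
\[
\rho(E;s_1,s_2)=\sum_{n\ge1}c_n(s_1,s_2)\frac{E^{n-1}}{(n-1)!}.
\]

\textit{Proof that these $c_n$ satisfy \eqref{gen}.} By Dirichlet's integral over the simplex, $\sum c_nt^{-n}$ is the formal series obtained from \eqref{ph} by expanding $\Phi_{s_1}\Phi_{s_2}$ in powers of $\va,\vb$ and integrating term by term. Each power of $1/t$ receives finitely many contributions. By \eqref{minor}, coefficient by coefficient,
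\[
\Phi_s(\va;-\vb)=\big\langle\det[H(a_i,b_j)]\big\rangle_s,\qquad H(a,b)=\sum_{j,k}h_{j,k}\frac{a^j(-b)^k}{j!\,k!}.
\]
Hence $\sum c_nt^{-n}=\br{Z}_{s_1,s_2}$, where $Z$ is the formal series
\[
Z=1+\sum_{r\ge1}\frac1{r!^2}\int_{\bR_+^{2r}}e^{-t\sum(a_i+b_i)}\det[H(a_i,b_j)]\det[H'(a_i,b_j)]\,d\va\,d\vb
\]
and primes refer to the second set of variables.

The coefficients of $Z$ are polynomials in the $p_j$ and $p_j'$. We evaluate them at configurations $(z,w)$ and $(z',w')$ as in \S3, of arbitrary sizes. By \eqref{hG},
\[
H(a,b)=\sum_{\alpha,\beta}e^{aw_\alpha}\mG_{\alpha\beta}\,e^{bz_\beta}.
\]
This kernel has finite rank, so the sum over $r$ is finite. For large $t$ the integrals converge, and $Z$ is their convergent expansion in $1/t$. The identity \eqref{CB}, with transposes in place of adjoints, gives
\[
Z=\det\big(I+\mG\,\mZ\,\mG'^T\mW^T\big),\qquad
\mZ_{\beta\beta'}=\frac1{t-z_\beta-z'_{\beta'}},\qquad \mW_{\alpha\alpha'}=\frac1{t-w_\alpha-w'_{\alpha'}}.
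\]
Equivalently,
\[
Z=\frac1{\det\mC\,\det\mC'}\det\begin{pmatrix}\mC&\mZ\\-\mW^T&\mC'^T\end{pmatrix}.
\]
The block matrix is again a Cauchy matrix. Its entries are $1/(y-x)$, where $x$ runs over the $z_\beta$ and the $t-w'_{\alpha'}$, and $y$ runs over the $w_\alpha$ and the $t-z'_{\beta'}$. Cauchy's formula therefore gives
\[
Z=\prod_{\alpha,\alpha'}\frac{(t-w_\alpha-z'_{\alpha'})(t-z_\alpha-w'_{\alpha'})}{(t-w_\alpha-w'_{\alpha'})(t-z_\alpha-z'_{\alpha'})}
=\exp\sum_{m\ge1}\frac1{m\,t^m}\sum_{j+k=m}\binom mj\,p_jp'_k .
\]
Since $p_0=p_0'=0$, this is \eqref{gen}.

\medskip
\textit{Proof of (a).} The odd coefficients vanish because $\rho$ is odd. The coefficient of $t^{-2n}$ in the exponential in \eqref{gen} is a nonnegative rational combination of products $XX'$ of nonconstant monomials whose weights add up to $2n$. Apply Lemma \ref{L5} to $X$ and $X'$.

\medskip
\textit{Proof of (b).} We suppress the factor $e^{-|s_1|-|s_2|}$ from all bounds. Fix $\tau>4/3$ with $9\tau^2/4<\kappa$, let $R>0$, and put $M=A_\tau e^{\tau R^{3/2}}$. Let
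\[
T(E)=\sum_{1\le n<N}c_n\frac{E^{n-1}}{(n-1)!}.
\]
By \eqref{lap}, the remainder we must estimate is $\int_0^\infty e^{-tE}(\rho-T)\,dE$.

By \eqref{type} and Cauchy's estimates, the $n$th term of $T$ is at most $M(|E|/R)^{n-1}$. So $|\rho-T|\le NM$ on $|E|=R$, and the Schwarz lemma gives $|\rho-T|\le NM(E/R)^{N-1}$ for $0\le E\le R$. For $E\ge R$ we have $|\rho-T|\le|\rho|+NM(E/R)^{N-1}$. Using \eqref{int}, the remainder is at most
\[
\frac{N!\,M}{R^{N-1}t^N}+Ae^{-tR}\le(RM+A)\frac{N!}{(tR)^N}.
\]
Take $R=(2N/(3\tau))^{2/3}$, so that $e^{\tau R^{3/2}}R^{-N}=(3\tau e/(2N))^{2N/3}$. By Stirling's formula the bound is at most $AN\big((9\tau^2/4)^NN!\big)^{1/3}t^{-N}$, which proves (b). \hfill$\square$

\head{\S5. The Covariance}

We prove parts (a)--(c) of Theorem \ref{T2}. Hoeffding's identity states that
\[
\cov_2(t)=\iint_{\bR^2}\big(P(t;s_1,s_2)-F_2(s_1)F_2(s_2)\big)\,ds_1ds_2 .
\]
Integrating Theorem \ref{T1}(b) therefore gives (c).

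By \eqref{type}, the function $\iint\rho(E;s_1,s_2)\,ds_1ds_2$ is entire, and its Taylor series may be computed under the integral sign. So it is the function $\rho(E)$ of (b). The Laplace formula follows from \eqref{int}, \eqref{lap} and Fubini's theorem. Put $\Psi(\va;\vb)=\int_\bR\Phi_s(\va;\vb)\,ds$. Then \eqref{rho} gives
\begin{equation}\label{square}
\rho(E)=\sum_{r\ge1}\frac{E^{2r-1}}{r!^2}\int_{\Delta_{2r}}\Psi(E\va;-E\vb)^2,
\end{equation}
which is nonnegative for $E\ge0$. This proves (b).

For (a), recall that by the Painlev\'e representation all derivatives of $f_2$ decay faster than any power at $\pm\infty$. Integration by parts gives, for $i\ge1$,
\[
\int_\bR s^aF_2^{(i)}(s)\,ds=(-1)^{i-1}\frac{a!}{l!}\,\mu_l,\qquad l=a-i+1,
\]
and the integral is zero if $l<0$. Suppose that $s^aF_2^{(i)}$ occurs in $\br{X}_s$, where $X$ is a monomial of weight $m$. Then $2l+1=(2a+i)-3(i-1)$, so by Lemma \ref{L5} we have $2l+1=m-3d$ for an integer $d\ge0$. By part (ii) of that lemma, $d=0$ occurs only for $X=p_{2l+1}$, and then $\mu_l$ has coefficient $1$.

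Apply this to both factors of a product $XX'$ of total weight $2n$. It contributes to $C_{2n}$ rational multiples of $\mu_l\mu_{l'}$ with
\[
l+l'=n-1-\tfrac32(d+d')\in\{n-1,n-4,n-7,\dots\}.
\]
The value $n-1$ arises only from $XX'=p_{2l+1}p'_{2l'+1}$, whose coefficient in \eqref{gen} is $\frac1{2n}\binom{2n}{2l+1}$. This proves (a). \hfill$\square$

\head{\S6. The Growth of the Coefficients}

It remains to prove Theorem \ref{T2}(d). Multiplying (c) by $t^N$ and letting $t\to\infty$ shows that the upper limit is at most $4$. If it were less than some $\kappa<4$, the Taylor series of $\rho$ would give $|\rho(E)|\le A\exp(\frac23\sqrt\kappa\,|E|^{3/2})$. So it suffices to prove
\begin{equation}\label{goal}
\limsup_{R\to\infty}R^{-3/2}\log\big|\rho(Re^{2\pi i/3})\big|\ge\tfrac43 .
\end{equation}
We isolate the part of \eqref{square} in which one coordinate carries nearly all of $E$, and use positivity on the real axis to show that this part cannot cancel.

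Define
\[
g(x,y)=\sum_{r\ge1}\frac{y^{2r-2}}{r!\,(r-1)!}\int_{\Delta_{2r-1}}\Psi(x,ya_2,\dots,ya_r;\,-yb_1,\dots,-yb_r)^2 .
\]
By Lemma \ref{L1}, $g$ is entire on $\bC^2$, and for every $\eta>0$
\begin{equation}\label{g}
|g(x,y)|\le A_\eta\exp\Big(2\phi(x)+\tfrac43|y|^{3/2}+\eta\big(|x|^{3/2}+|y|^{3/2}\big)\Big).
\end{equation}
For real $y$ the term $\frac43|y|^{3/2}$ may be dropped, because $\phi\le0$ on $\bR$. Also $g\ge0$ on $\bR^2$, and $g(0,0)=(\int F_2u_{0,0})^2=(\int f_2)^2=1$.

\medskip
\textit{Step 1: an auxiliary entire function.} For $0\le y_0\le|E|$ and every $\eta>0$,
\begin{equation}\label{tail}
\int_{y_0}^\infty|g(E+y,-y)|\,dy\le A_\eta\exp\big(2\phi(E+y_0)+\eta|E|^{3/2}\big).
\end{equation}
Indeed, \eqref{phi} gives $\phi(E+y)\le\phi(E+y_0)-\frac23(y-3|E|)_+^{3/2}$ for $y\ge y_0$. Use \eqref{g} with a smaller value of $\eta$. For $y\le6|E|$ its $\eta$-terms are a small multiple of $|E|^{3/2}$, and for $y>6|E|$ they are absorbed by $(y-3|E|)^{3/2}\ge(y/2)^{3/2}$.

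It follows that
\[
\Gamma(E)=\int_0^\infty g(E+y,-y)\,dy
\]
is entire and satisfies $|\Gamma(E)|\le A_\eta\exp(2\phi(E)+\eta|E|^{3/2})$. Moreover $\Gamma(0)>0$.

We claim that \eqref{goal} holds with $\Gamma$ in place of $\rho$. If not, choose $c$ strictly between the upper limit and $4/3$. The function $e^{c\zeta}\,\Gamma(\zeta^{2/3})$ is holomorphic and of exponential type in the upper half-plane, and is continuous up to the boundary. It decays exponentially as $\zeta\to-\infty$ by the choice of $c$. It also decays exponentially as $\zeta\to+\infty$, because $2\phi(E)=-\frac43E^{3/2}$ for $E>0$. By Carlson's theorem \cite[\S5.8]{Ti} such a function vanishes identically, which contradicts $\Gamma(0)>0$.

\medskip
\textit{Step 2: comparison with $\rho$.} Let $E=Re^{2\pi i/3}$. Call a quantity \textit{negligible} if it is $O(e^{\theta R^{3/2}})$ for some $\theta<4/3$. By Step 1, it suffices to show that $\rho(E)+\Gamma(E)$ is negligible.

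Fix a small $\delta\in(0,1/2)$. The $2r$ corners of $\Delta_{2r}$ in which some coordinate exceeds $1-\delta$ are disjoint. Outside them $\sum(a_i^{3/2}+b_i^{3/2})\le\sqrt{1-\delta}$, so by Lemma \ref{L1} this part of \eqref{square} is negligible. The $r$ corners $a_i>1-\delta$ contribute equally. Summed over $r$, they give
\[
J(E)=\int_0^{\delta E}g(E-y,y)\,dy .
\]
Since $\Psi(\va;\vb)=\Psi(\vb;\va)$, the corners $b_i>1-\delta$ give $-J(-E)$. In $J(-E)$ the first argument of $g$ lies on the ray $\arg x=-\pi/3$, where $\phi=0$. So $J(-E)$ is negligible by \eqref{g}.

In $J(E)$, deform the path to the segment from $0$ to $-\delta R$ followed by the arc $|y|=\delta R$, $2\pi/3\le\arg y\le\pi$. This gives
\begin{equation}\label{last}
J(E)+\Gamma(E)=\int_{\delta R}^\infty g(E+y,-y)\,dy+\int_{\rm arc}g(E-y,y)\,dy .
\end{equation}
On the arc $\arg(y\sqrt E)\in[\pi,4\pi/3]$, and therefore
\[
2\phi(E-y)=\tfrac43R^{3/2}+2\re(y\sqrt E)+O(\delta^2R^{3/2})\le\big(\tfrac43-\delta+O(\delta^2)\big)R^{3/2}.
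\]
If $\delta$ is small enough, then $2\phi(E-y)+\frac43|y|^{3/2}\le(\frac43-\frac\delta2)R^{3/2}$ on the whole arc, including the endpoint $y=-\delta R$. The first integral in \eqref{last} is then negligible by \eqref{tail}, and the second by \eqref{g}. This proves \eqref{goal} and completes the proof of Theorem \ref{T2}. \hfill$\square$

\head{Appendix: Identities and a Numerical Comparison}

The symmetry $(z,w)\mapsto(-w,-z)$ of \eqref{gas} shows that $\br{X}_s=0$ when the monomial $X$ has an odd number of factors of even index. By \eqref{rule1}, $\int\br{p_1Y}_s\,ds=0$ for every nonconstant monomial $Y$. The remaining monomials needed through order $t^{-12}$ are listed below, as computed from \eqref{rule2}.
\[
\begin{array}{|c|l|l|}
\hline X&\br{X}_s&\int\br{X}_s\,ds\\ \hline
p_1&f_2&1\\
p_3&sf_2&\mu_1\\
p_5&s^2f_2+f_2'&\mu_2\\
p_7&(s^3+4)f_2+3sf_2'&\mu_3+1\\
p_9&(s^4+20s)f_2+6s^2f_2'+2f_2''&\mu_4+8\mu_1\\
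p_{11}&(s^5+60s^2)f_2+(10s^3+40)f_2'+10sf_2''&\mu_5+30\mu_2\\
p_2^2&2f_2&2\\
p_2p_4&4sf_2&4\mu_1\\
p_3^2&4sf_2+s^2f_2'&2\mu_1\\
p_2p_6&6s^2f_2+6f_2'&6\mu_2\\
p_3p_5&7s^2f_2+(s^3+5)f_2'+sf_2''&4\mu_2\\
p_4^2&8s^2f_2+4f_2'&8\mu_2\\ \hline
\end{array}
\]
Substituting in \eqref{gen} gives $C_2=1$ and
\begin{gather*}
C_4=2\mu_1,\qquad C_6=2\mu_2+\tfrac{10}3\mu_1^2,\qquad C_8=2\mu_3+14\mu_1\mu_2+\tfrac{13}2,\\
C_{10}=2\mu_4+24\mu_1\mu_3+\tfrac{126}5\mu_2^2+116\mu_1,
\end{gather*}
in agreement with \cite{ST}. At order $t^{-12}$, the linear term of the exponential contributes
\[
2\mu_5+\tfrac{110}3\mu_1\mu_4+132\mu_2\mu_3+192\mu_2+\tfrac{880}3\mu_1^2 .
\]
The quadratic term contributes $322\mu_2+\frac{4430}9\mu_1^2$, and the higher terms contribute nothing. Hence
\[
C_{12}=2\mu_5+\tfrac{110}3\mu_1\mu_4+132\mu_2\mu_3+514\mu_2+\tfrac{7070}9\mu_1^2 .
\]
With $\mu_5\approx-74.2$ and the lower moments listed in \cite{ST}, $C_{12}\approx-2.41\times10^3$. So $C_{12}t^{-12}$ is about $-2.4\times10^{-9}$ at $t=10$ and $-1.9\times10^{-11}$ at $t=15$. Bornemann's numerical values of the covariance, tabulated in \cite{ST}, differ from the tenth order approximation at these times by $-2.6\times10^{-9}$ and $-2\times10^{-11}$.

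\end{document}
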